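\documentclass{article}
\usepackage{amssymb,amsmath}

\numberwithin{equation}{section}
\newcounter{punct}[section]
\renewcommand{\thepunct}{\thesection.\arabic{punct}}
\newcommand{\punct}[1]{\par\medskip\refstepcounter{punct}{\bf\boldmath\thepunct. #1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\sm{\smallskip}
\def\G{\mathbb G}
\def\Z{\mathbb Z}
\def\OO{\mathbb O}
\def\ZZ{\mathbb Z_{p^\mu}}
\def\frl{\mathfrak l}
\def\frc{\mathfrak c}
\def\GL{\operatorname{GL}}
\def\Ind{\operatorname{Ind}}
\def\diag{\operatorname{diag}}
\def\fin{\mathrm{fin}}
\def\wh{\widehat}
\def\ov{\overline}
\def\la{\langle}
\def\ra{\rangle}
\def\le{\leqslant}
\def\ge{\geqslant}

\begin{document}

\begin{center}
{\bf\Large Transvections and unitary representations

\medskip

of infinite matrix groups over residue rings}
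\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

{\small We give a short self-contained proof of Neretin's classification of
irreducible unitary representations of the groups of infinite matrices over
$\Z/p^\mu\Z$ and over the $p$-adic integers. In any unitary representation,
weak limits of transvections are commuting projectors. Their joint eigenspaces
form a system of imprimitivity, and this gives the classification. The proof
covers all primes, including the previously excluded $p=2$.}

\section{Introduction}

\punct{Notation and definitions.}
a) {\sc Rings and modules.}
Fix any prime $p$ and an integer $\mu\ge1$, and put $\ZZ:=\Z/p^\mu\Z$.
We write $\frl$ for the module of infinite rows over $\ZZ$ with finite support,
and $\frc$ for the module of such columns. Their standard bases are $e_j$ and
$f_j:=e_j^t$. The first $m$ basis vectors span submodules $\frl^m$ and $\frc^m$.
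For $x\in\frc$ and $y\in\frl$, the product $yx$ is a scalar and $xy$ is a matrix.
We use two textbook facts about finite Abelian groups.

\sm

(A) A direct summand of $\frc^m$ is a free $\ZZ$-module.

\sm

(B) Passing to annihilators with respect to the pairing $yx$ gives mutually
inverse bijections between subgroups of $\frl^m$ and subgroups of $\frc^m$.

\sm

Over $\ZZ$, subgroups and submodules are the same thing.

\sm

b) {\sc The group $\G$.}
Consider the ring of infinite matrices with rows in $\frl$ and columns in $\frc$.
Its invertible elements form the group
$$
\G:=\GL(\infty,\ZZ).
$$
Let $\G(m)$ be the subgroup of block diagonal elements $\diag(1_m,z)$.
These subgroups are a base of neighborhoods of the unit for the topology of $\G$.
We embed $\GL(m):=\GL(m,\ZZ)$ into $\G$ by $a\mapsto\diag(a,1_\infty)$.
Elements of $\G_\fin:=\bigcup_m\GL(m)$ are called {\it finitary}.

\sm

c) {\sc The $p$-adic group.}
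Let $\OO_p$ be the ring of $p$-adic integers. Matrices over $\OO_p$ in which every
row and every column tends to zero form a ring, and $\GL(\infty,\OO_p)$ is its group
of invertible elements. Let $\pi_\mu$ denote reduction modulo $p^\mu$.
The subgroups $\pi_\mu^{-1}(\G(m))$, for all $\mu$ and $m$, are a base of
neighborhoods of the unit.

\sm

d) {\sc Induced representations.}
All representations are unitary and strongly continuous. Let $\tau$ be a
representation of an open subgroup $Q\subset\G$. A representation $\rho$ of $\G$ in
a space $H$ is {\it induced} from $\tau$ if there is a closed $Q$-invariant subspace
$V\subset H$, on which $Q$ acts by $\tau$, such that
$$
H=\bigoplus\nolimits_{gQ\in\G/Q}\rho(g)V\qquad\text{(orthogonal sum).}
$$
Such a representation $\rho=\Ind_Q^\G(\tau)$ exists and is unique up to
equivalence, see, e.g., \cite{Kir}, Sect.~13.

\punct{The statement.}\label{ss:statement}
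By a {\it pair} $(L,M)$ we always mean finite submodules $L\subset\frl$,
$M\subset\frc$.%
\footnote{In \cite{Ner} both modules consist of rows, so our $M$ is the transpose
of the module used there. Statements of \cite{Ner} are numbered as in the arXiv
version.}
The group $\G$ acts on pairs by
$$
g(L,M):=(Lg^{-1},gM).
$$
The stabilizer of a pair is an open subgroup, which we denote by $\wh\G[L;M]$.

Choose $m$ with $L\subset\frl^m$ and $M\subset\frc^m$. By (B), there are finite
matrices $b$, $c$ such that
$$
L=\{y\in\frl^m:\ yb=0\},\qquad M=\{x\in\frc^m:\ cx=0\}.
$$
Following \cite{Ner}, let $\G^\bullet[L;M]$ be the set of elements of $\G$ that can
be written, in blocks of size $m+\infty$, as
\begin{equation}
\label{eq:bullet}
\begin{pmatrix}1-buc&bv\\ wc&z\end{pmatrix}
\end{equation}
for some matrices $u$, $v$, $w$, $z$.

\begin{proposition}
\label{pr:bullet}
The set $\G^\bullet[L;M]$ is an open normal subgroup of finite index in
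$\wh\G[L;M]$. It is independent of the choice of $m$, $b$, $c$.
\end{proposition}

For an irreducible representation $\tau$ of $\wh\G[L;M]$ that is trivial on
$\G^\bullet[L;M]$, put
$$
\rho_{L,M,\tau}:=\Ind_{\wh\G[L;M]}^\G(\tau).
$$

\begin{theorem}
\label{th:main}
{\rm a)} Every irreducible unitary representation of $\G$ is equivalent to some
$\rho_{L,M,\tau}$.

\sm

{\rm b)} The representations $\rho_{L_1,M_1,\tau_1}$ and $\rho_{L_2,M_2,\tau_2}$ are
equivalent if and only if there is $h\in\G$ such that $(L_2,M_2)=h(L_1,M_1)$ and
$\tau_1$ is equivalent to $q\mapsto\tau_2(hqh^{-1})$.

\sm

{\rm c)} All the $\rho_{L,M,\tau}$ are irreducible, and every unitary representation
of $\G$ is a direct sum of representations of this form.
\end{theorem}

For $p\ne2$, statements a) and b) are the main result of Neretin \cite{Ner},
Theorem~1.5. They also settle the $p$-adic case, because of the following known
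fact (\cite{Ner-p}, Corollary~3.5), whose proof we include.

\begin{proposition}
\label{pr:p-adic}
Every irreducible unitary representation of $\GL(\infty,\OO_p)$ has the form
$\rho\circ\pi_\mu$ for some $\mu$ and some irreducible unitary representation $\rho$
of $\GL(\infty,\ZZ)$.
\end{proposition}

\punct{Remarks. Earlier work.}
a) For $\mu=1$ the classification is due to Olshanski \cite{Olsh}; see also Dudko
\cite{Dud} and Tsankov \cite{Tsa}. Tsankov's general theorem on oligomorphic groups
applies to $\G$ for all $\mu$. It gives complete reducibility and shows that
irreducible representations are induced from finite quotients of open subgroups,
but it does not identify these subgroups.

\sm

b) For $\mu>1$, the only earlier proof known to us is that of \cite{Ner}. It extends
a representation to a category of double cosets, using Tsankov's theorem. It then
studies three successive inverse semigroup quotients of the endomorphism semigroups,
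classifies idempotents, and finds normal forms for elements of the last quotient.
The assumption $p\ne2$ is used there in several places, notably in Lemma~6.8.
All these steps are absent below.

\sm

c) Extracting operators from a representation by weak limits belongs to Olshanski's
semigroup method \cite{Olsh}. Our model is the limit of the transpositions $(i\,n)$,
$n\to\infty$, for the infinite symmetric group; see Okounkov \cite{Oko} and, for the
case where the limits are projectors, Nessonov \cite{Nes}, Sect.~2. Products of our
projectors $E(x)$, $F(y)$ represent the idempotents $\mathcal X[L,M]$ of \cite{Ner}.
Our point is that one can diagonalize these projectors directly, and that nothing
else about double cosets is then required. The passage from eigenspaces to induced
representations is Mackey's imprimitivity argument (see \cite{BJJ} for a recent use
of it for permutation groups).

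\sm

d) The groups $\G^\bullet[L;M]$ were discovered by Neretin, and our
Propositions~\ref{pr:bullet} and~\ref{pr:generation} are variants of results of
\cite{Ner}, Sect.~7. Generators are obtained there (Proposition~7.7) from a canonical
form of $(b,c)$ and Gauss decompositions. We enlarge $m$ until the given matrix lies
in $\GL(m)$. After this, one identity suffices, namely Vaserstein's form of the
Whitehead lemma \cite{Vas}.

\section{Preliminaries: transvections}

\punct{Two density lemmas.}
Both lemmas are known; compare \cite{Ner-p}, Lemma~4.1, and \cite{Tsa}, Lemma~3.1.

\begin{lemma}
\label{l:finitary}
The subgroup $\G_\fin$ is dense in $\G$.
\end{lemma}

{\sc Proof.}
Given $g\in\G$ and $m$, we find a finitary $h\in g\,\G(m)$. Choose $n\ge m$ such that
the first $m$ columns of $g$ lie in $\frc^n$ and the first $m$ rows of $g^{-1}$ lie
in $\frl^n$. These columns form an $n\times m$ matrix $A$, these rows form an
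$m\times n$ matrix $A'$, and $A'A=1_m$. Hence $A$ is injective and
$\frc^n=A\frc^m\oplus\ker A'$. By (A), $\ker A'$ is free, and its rank is $n-m$.
Appending a basis of $\ker A'$ to the columns of $A$, we get $h\in\GL(n)$ with
$A'h=\begin{pmatrix}1_m&0\end{pmatrix}$. The first $m$ rows and the first $m$ columns
of $g^{-1}h$ are those of the unit matrix, so $g^{-1}h\in\G(m)$.
\hfill$\square$

\sm

For a representation $\rho$ of $\G$ in a space $H$, let $H_m$ be the subspace fixed
by $\G(m)$. These subspaces increase with $m$.

\begin{lemma}
\label{l:dense}
The union of the subspaces $H_m$ is dense in $H$.
\end{lemma}

{\sc Proof.}
Let $\xi\in H$ and $\varepsilon>0$. For large $m$, the orbit $\rho(\G(m))\xi$ lies in
the closed $\varepsilon$-ball around $\xi$, and so does its closed convex hull. The
hull has a unique vector of least norm, and this vector is fixed by $\G(m)$.
\hfill$\square$

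\punct{Transvections.}
For $x\in\frc^m$, $y\in\frl^m$, and $n>m$, put
$$
T_n(x):=1+xe_n,\qquad S_n(y):=1+f_ny.
$$
Conjugation by a permutation matrix from $\G(m)$ permutes the subscripts $n>m$ and
does not change $x$, $y$.

Let also $x'\in\frc^m$, $k>m$, and $k\ne n$. The products $e_nx$, $e_kx$, $yf_n$,
$yf_k$, $e_nf_k$ vanish. Multiplying out, we get
\begin{gather}
T_n(x)T_n(x')=T_n(x+x'),\qquad T_n(x)T_k(x')=T_k(x')T_n(x);
\label{eq:add}\\
T_n(x)^{-1}T_k(x)=h^{-1}T_k(x)\,h,\qquad h:=1-f_ke_n\in\G(m);
\label{eq:idem}\\
S_k(y)T_n(x)=T_n(x)S_k(y)\,h',\qquad h':=1+(yx)f_ke_n\in\G(m);
\label{eq:comm}\\
gT_n(x)g^{-1}=T_n(gx),\quad gS_n(y)g^{-1}=S_n(yg^{-1})
\quad\text{for $g\in\GL(m)$.}
\label{eq:conj}
\end{gather}
The automorphism $g\mapsto(g^t)^{-1}$ preserves $\G(m)$ and takes $T_n(x)$ to
$S_n(-x^t)$. So (\ref{eq:add}) and (\ref{eq:idem}) also hold for $S$, with another
$h\in\G(m)$. When the arguments for $T$ and $S$ are the same, we give only the first.

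\punct{Structure of the paper.}
In Section~\ref{s:proj} we split an arbitrary representation into subspaces $H[L;M]$
permuted by $\G$. Section~\ref{s:bullet} is algebraic. Its main statement says that
an open subgroup containing suitable transvections contains $\G^\bullet[L;M]$.
In Section~\ref{s:end} we combine these two facts.

\section{Commuting projectors}
\label{s:proj}

In this section $\rho$ is any unitary representation of $\G$ in a space $H$.

\punct{Limits of transvections.}

\begin{proposition}
\label{pr:proj}
For all $x\in\frc$ and $y\in\frl$, the weak operator limits
$$
E(x):=\lim_{n\to\infty}\rho(T_n(x)),\qquad F(y):=\lim_{n\to\infty}\rho(S_n(y))
$$
exist. They form a commuting family of orthogonal projectors, and for $g\in\G$
\begin{equation}
\label{eq:equivariance}
\rho(g)E(x)=E(gx)\rho(g),\qquad \rho(g)F(y)=F(yg^{-1})\rho(g).
\end{equation}
\end{proposition}

{\sc Proof.}
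Take any $m$ with $x\in\frc^m$, $y\in\frl^m$, and any $\xi$, $\eta\in H_m$.
The function
$$
\Phi(g):=\la\rho(g)\xi,\eta\ra
$$
is invariant under left and right multiplication by $\G(m)$. Conjugating by
permutations, we see that $\Phi(T_n(x))$ is the same for all $n>m$. The operators
$\rho(T_n(x))$ are uniformly bounded, so by Lemma~\ref{l:dense} the limit $E(x)$
exists, and
\begin{equation}
\label{eq:coefficient}
\la E(x)\xi,\eta\ra=\Phi(T_n(x))\qquad\text{for all $n>m$.}
\end{equation}
The same applies to $F(y)$.

Likewise, the value of $\Phi$ on a product of two transvections with distinct
subscripts $n$, $k>m$ is independent of these subscripts. Send one subscript to
infinity, and then the other. In the weak topology, multiplication is separately
continuous and taking adjoints is continuous. So (\ref{eq:idem}) and (\ref{eq:comm})
give
\begin{gather*}
\la E(x)^*E(x)\xi,\eta\ra=\Phi\bigl(T_n(x)^{-1}T_k(x)\bigr)
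=\Phi\bigl(T_k(x)\bigr)=\la E(x)\xi,\eta\ra,\\
\la F(y)E(x)\xi,\eta\ra=\Phi\bigl(S_k(y)T_n(x)\bigr)
=\Phi\bigl(T_n(x)S_k(y)\bigr)=\la E(x)F(y)\xi,\eta\ra.
\end{gather*}
By Lemma~\ref{l:dense}, the first line yields $E(x)^*E(x)=E(x)$. Thus $E(x)$ is an
orthogonal projector, and similarly so is $F(y)$. The second line shows that $E(x)$
commutes with $F(y)$. In the same way, (\ref{eq:add}) shows that the $E(x)$ commute
with one another, and so do the $F(y)$.

For finitary $g$, we get (\ref{eq:equivariance}) by letting $n\to\infty$ in
(\ref{eq:conj}). The maps $g\mapsto gx$ and $g\mapsto yg^{-1}$ are locally constant,
so both sides of each equality in (\ref{eq:equivariance}) are strongly continuous in
$g$. Lemma~\ref{l:finitary} completes the proof.
\hfill$\square$

\sm

Let $\xi$ be a vector whose stabilizer $Q$ is open, that is, $\xi\in H_m$ for all
large $m$. An operator $A$ of norm at most $1$ fixes $\xi$ exactly when
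$\la A\xi,\xi\ra=\|\xi\|^2$. Hence, by (\ref{eq:coefficient}), for any $x\in\frc$,
\begin{equation}
\label{eq:fixed}
E(x)\xi=\xi\quad\Longleftrightarrow\quad T_n(x)\in Q\ \text{ for all large $n$.}
\end{equation}
The same holds for $F(y)$ and $S_n(y)$.

\punct{Joint eigenspaces.}
For a pair $(L,M)$ put
$$
L^\perp:=\{x\in\frc:\ Lx=0\},\qquad M^\perp:=\{y\in\frl:\ yM=0\}.
$$
Let $H[L;M]$ be the space of all $\xi\in H$ such that
$$
E(x)\xi=\begin{cases}\xi,&x\in L^\perp,\\ 0,&x\notin L^\perp,\end{cases}
\qquad
F(y)\xi=\begin{cases}\xi,&y\in M^\perp,\\ 0,&y\notin M^\perp.\end{cases}
$$
By (B), a pair is determined by $L^\perp$ and $M^\perp$. So different pairs give
orthogonal subspaces. By (\ref{eq:equivariance}),
\begin{equation}
\label{eq:permute}
\rho(g)H[L;M]=H[Lg^{-1};gM].
\end{equation}

\begin{proposition}
\label{pr:decomposition}
We have $H=\bigoplus_{(L,M)}H[L;M]$. In each summand, the vectors with open
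stabilizers are dense.
\end{proposition}

{\sc Proof.}
By Lemma~\ref{l:dense} and orthogonality, both claims follow if each $H_m$ is spanned
by its intersections with the spaces $H[L;M]$.

The projectors $E(x)$, $F(y)$ with $x\in\frc^m$, $y\in\frl^m$ commute with
$\rho(\G(m))$ by (\ref{eq:equivariance}), so they preserve $H_m$. They form a
{\it finite} commuting family, hence $H_m$ is spanned by their joint eigenvectors.
Let $\xi\in H_m$ be such an eigenvector. We show that it lies in some $H[L;M]$.

By (\ref{eq:fixed}) and (\ref{eq:add}), the set $\{x\in\frc^m:E(x)\xi=\xi\}$ is a
subgroup. By (B), it equals $L^\perp\cap\frc^m$ for some $L\subset\frl^m$. For all
other $x\in\frc^m$ we have $E(x)\xi=0$.

Now let $x\in\frc$ be arbitrary, and let $\ov x\in\frc^m$ have the same first $m$
coordinates. For large $n$ we have $T_n(x)=T_n(\ov x)\,T_n(x-\ov x)$, and the last
factor lies in $\G(m)$. Hence $E(x)\xi=E(\ov x)\xi$. Also, $x\in L^\perp$ if and only
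if $\ov x\in L^\perp$. Thus every $E(x)$ acts on $\xi$ as required. The module $M$ is
obtained from the projectors $F(y)$ in the same way.
\hfill$\square$

\section{The groups $\G^\bullet[L;M]$}
\label{s:bullet}

\punct{Proof of Proposition \ref{pr:bullet}.}\label{ss:J}
Let $J$ be the additive group of all finite sums
$$
\sum\nolimits_i x_iy_i,\qquad x_i\in L^\perp,\quad y_i\in M^\perp,
$$
and put $\Gamma:=\G\cap(1+J)$.

\sm

{\sc Step 1.} {\it The set $\G^\bullet[L;M]$ is open and is the closure of $\Gamma$.}
Take $m$, $b$, $c$ as in Subsection~\ref{ss:statement}. By (B), $L^\perp$ is spanned
by the columns of $b$ and the $f_j$ with $j>m$. Similarly, $M^\perp$ is spanned by
the rows of $c$ and the $e_j$ with $j>m$. So $J$ consists of the matrices
\begin{equation}
\label{eq:J}
\begin{pmatrix}buc&bv\\ wc&z\end{pmatrix}
\quad\text{with finitely many nonzero entries.}
\end{equation}
Therefore $\Gamma=\G^\bullet[L;M]\cap\G_\fin$. The form (\ref{eq:bullet}) is
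preserved by right multiplication by $\G(m)$, so $\G^\bullet[L;M]$ is open and
closed. By Lemma~\ref{l:finitary}, it is the closure of $\Gamma$. In particular, it
depends only on $(L,M)$.

\sm

{\sc Step 2.} {\it It is a normal subgroup.}
For $g\in\wh\G[L;M]$ we have $gL^\perp=L^\perp$ and $M^\perp g=M^\perp$, hence
$gJ=J=Jg$. Since $g^{-1}h=1+g^{-1}(h-g)$, we get
\begin{equation}
\label{eq:difference}
g,\,h\in\wh\G[L;M],\quad h-g\in J\qquad\Longrightarrow\qquad g^{-1}h\in\Gamma.
\end{equation}
Elements of $\Gamma$ fix $L$ and $M$ pointwise, so $\Gamma\subset\wh\G[L;M]$.
It is a subgroup by (\ref{eq:difference}), and it is normal because $gJg^{-1}=J$.
Its closure is then also a normal subgroup of $\wh\G[L;M]$.

\sm

{\sc Step 3.} {\it The index is finite.}
Let $g\in\wh\G[L;M]$. Since $Lg\subset\frl^m$, the upper right block of $g$ is
annihilated by $L$, so it has the form $bv$. Since $gM\subset\frc^m$, the lower left
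block has the form $wc$. By (\ref{eq:J}) and (\ref{eq:difference}), two finitary
elements of $\wh\G[L;M]$ with the same upper left block lie in the same coset of
$\G^\bullet[L;M]$. Every coset is open and therefore contains a finitary element.
So the index is at most $p^{\mu m^2}$.
\hfill$\square$

\punct{Generation by transvections.}

\begin{proposition}
\label{pr:generation}
Let $Q\subset\G$ be an open subgroup. Suppose that for each $x\in L^\perp$ and each
$y\in M^\perp$ we have $T_n(x)$, $S_n(y)\in Q$ for all large $n$. Then
$Q\supset\G^\bullet[L;M]$.
\end{proposition}

{\sc Proof.}
An open subgroup is closed, so it suffices to prove that $\Gamma\subset Q$. Let
$$
g=1+x_1y_1+\dots+x_ky_k\in\Gamma,\qquad x_i\in L^\perp,\quad y_i\in M^\perp.
$$
Choose $m$ so large that $\G(m)\subset Q$, all $x_i\in\frc^m$, and all
$y_i\in\frl^m$. Let $B$ be the $m\times k$ matrix with columns $x_i$, and $C$ the
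$k\times m$ matrix with rows $y_i$. Put
$$
a:=1_m+BC,\qquad d:=1_k+CB.
$$
Then $g=\diag(a,1_\infty)$, so $a$ is invertible. The matrix $d$ is also invertible,
with $d^{-1}=1-Ca^{-1}B$. Using $aB=Bd$ and $Ca=dC$, we obtain the
Whitehead--Vaserstein identity in $\GL(m+k)$:
\begin{multline}
\label{eq:whitehead}
\begin{pmatrix}1&0\\-d^{-1}C&1\end{pmatrix}
\begin{pmatrix}1&B\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\C&1\end{pmatrix}
\begin{pmatrix}1&-Bd^{-1}\\0&1\end{pmatrix}\\
=\begin{pmatrix}1&0\\-d^{-1}C&1\end{pmatrix}
\begin{pmatrix}a&B\\C&1\end{pmatrix}
\begin{pmatrix}1&-Bd^{-1}\\0&1\end{pmatrix}
=\begin{pmatrix}a&0\\0&d^{-1}\end{pmatrix}.
\end{multline}

Conjugating by permutations from $\G(m)$, we see that $Q$ contains $T_n(x)$ and
$S_n(y)$ for {\it all} $n>m$ whenever $x\in L^\perp\cap\frc^m$ and
$y\in M^\perp\cap\frl^m$. The columns of $B$ and $Bd^{-1}$ lie in $L^\perp$, and the
rows of $C$ and $d^{-1}C$ lie in $M^\perp$. So each of the four factors on the left
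of (\ref{eq:whitehead}) is a product of $k$ such transvections. Hence
$\diag(a,d^{-1})\in Q$. Multiplying by $\diag(1_m,d)\in\G(m)$, we get $g\in Q$.
\hfill$\square$

\sm

We also record which transvections belong to our groups.

\begin{lemma}
\label{l:alternative}
Let $x\in\frc$, and let $n$ be sufficiently large. If $x\in L^\perp$, then
$T_n(x)\in\G^\bullet[L;M]$. Otherwise $T_n(x)\notin\wh\G[L;M]$. The same holds for
$S_n(y)$ and $M^\perp$.
\end{lemma}

{\sc Proof.}
In the first case $xe_n\in J$, since $e_n\in M^\perp$. In the second case take
$l\in L$ with $lx\ne0$. Then $l\,T_n(x)=l+(lx)e_n\notin L$.
\hfill$\square$

\section{End of the proof}
\label{s:end}

\punct{Completeness of the list.}\label{ss:complete}
Let $\rho$ be any unitary representation of $\G$ in a space $H$. Suppose that
$\xi\in H[L;M]$ has an open stabilizer. By (\ref{eq:fixed}) and
Proposition~\ref{pr:generation}, this stabilizer contains $\G^\bullet[L;M]$. Such
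vectors are dense in $H[L;M]$ by Proposition~\ref{pr:decomposition}. Therefore
{\it $\G^\bullet[L;M]$ acts trivially on $H[L;M]$}.

Choose one pair in each $\G$-orbit. By Proposition~\ref{pr:decomposition} and
(\ref{eq:permute}), $\rho$ is the direct sum, over the chosen pairs, of the
representations induced from the action of $\wh\G[L;M]$ on $H[L;M]$. This action
factors through the finite group $\wh\G[L;M]/\G^\bullet[L;M]$, so it is a direct sum
of irreducible representations. Hence $\rho$ is a direct sum of representations
$\rho_{L,M,\tau}$. If $\rho$ is irreducible, there is only one summand. This proves
Theorem~\ref{th:main}.a and the second claim of Theorem~\ref{th:main}.c.

\punct{Irreducibility and equivalences.}

\begin{lemma}
\label{l:fiber}
Let $\rho=\rho_{L,M,\tau}$ act in $H$, and let $V\subset H$ be the space of $\tau$.
Then $H[L;M]=V$, and $H[L';M']=0$ for pairs $(L',M')$ outside the orbit of $(L,M)$.
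\end{lemma}

{\sc Proof.}
Let $\xi\in V$ and apply Lemma~\ref{l:alternative}. If $x\in L^\perp$, then $T_n(x)$
fixes $\xi$ for large $n$, so $E(x)\xi=\xi$. Otherwise $\rho(T_n(x))V\perp V$ for
large $n$, so $\|E(x)\xi\|^2=\la E(x)\xi,\xi\ra=0$. The same applies to $F(y)$. Thus
$V\subset H[L;M]$, and $\rho(g)V\subset H[Lg^{-1};gM]$ for all $g$. The spaces
$\rho(g)V$ already span $H$, and different cosets $g\,\wh\G[L;M]$ give different
pairs. Both claims follow.
\hfill$\square$

\sm

An operator intertwining two representations of $\G$ also intertwines the weak limits
$E(x)$, $F(y)$. So it respects the decompositions of
Proposition~\ref{pr:decomposition}.

In particular, an operator commuting with $\rho_{L,M,\tau}$ preserves $V$. By Schur's
lemma it is a scalar on $V$, and then it is the same scalar on every $\rho(g)V$.
Hence $\rho_{L,M,\tau}$ is irreducible, which completes c).

To prove b), let $\rho_i=\rho_{L_i,M_i,\tau_i}$ act in $H^{(i)}\supset V_i$, $i=1$,
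$2$. A unitary equivalence $U:H^{(1)}\to H^{(2)}$ maps $V_1$ onto
$H^{(2)}[L_1;M_1]$, so the latter space is nonzero. By Lemma~\ref{l:fiber},
$(L_2,M_2)=h(L_1,M_1)$ for some $h$. Then $\rho_2(h)U$ maps $V_1$ onto $V_2$ and
intertwines $\tau_1(q)$ with $\tau_2(hqh^{-1})$. Conversely, if $h$ is as in b), then
the subspace $\rho_2(h)^{-1}V_2$ exhibits $\rho_2$ as induced from $\tau_1$.
Theorem~\ref{th:main} is proved.
\hfill$\square$

\punct{Proof of Proposition \ref{pr:p-adic}.}
First, $\pi_\mu$ maps $\GL(\infty,\OO_p)$ onto $\G$. Indeed, lift $g\in\G$ and
$g^{-1}$ entry by entry, lifting zeros to zeros. Both products of the lifts are
congruent to $1$ modulo $p$, so they can be inverted by geometric series. Hence the
lift of $g$ is invertible.

Now take an irreducible representation of $\GL(\infty,\OO_p)$. The proof of
Lemma~\ref{l:dense} gives a vector $\xi\ne0$ fixed by some $\pi_\mu^{-1}(\G(m))$.
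The vectors fixed by the normal subgroup $\ker\pi_\mu$ form a closed invariant
subspace containing $\xi$, so this subspace is the whole space. We get an irreducible
representation of $\G$. It is continuous, because the cyclic vector $\xi$ has an open
stabilizer.
\hfill$\square$

\punct{A remark on open subgroups.}
The argument also describes all open subgroups of $\G$. Statement b) below is the
minimality property of $\G^\bullet[L;M]$ proved in \cite{Ner}, Sect.~7.

\begin{corollary}
{\rm a)} For each open subgroup $Q\subset\G$ there is a unique pair such that
$\G^\bullet[L;M]\subset Q\subset\wh\G[L;M]$.

\sm

{\rm b)} Every open subgroup $Q$ of finite index in $\wh\G[L;M]$ contains
$\G^\bullet[L;M]$.
\end{corollary}

{\sc Proof.}
a) Let $\delta\in\ell^2(\G/Q)$ be the indicator function of the point $Q$. The
function $\la\rho(g)\delta,\delta\ra$ takes only the values $0$ and $1$, hence so do
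$\la E(x)\delta,\delta\ra$ and $\la F(y)\delta,\delta\ra$. So $\delta$ is a joint
eigenvector of our projectors, and by Proposition~\ref{pr:decomposition} it lies in
one of the spaces $H[L;M]$. Its stabilizer $Q$ contains $\G^\bullet[L;M]$ by
Subsection~\ref{ss:complete} and lies in $\wh\G[L;M]$ by (\ref{eq:permute}).
By Lemma~\ref{l:alternative}, these inclusions determine $L^\perp$ and $M^\perp$.

\sm

b) Let $x\in L^\perp$, and choose $m$ with $x\in\frc^m$ and $\G(m)\subset Q$. For
large $n$ the matrices $T_n(x)$ lie in $\wh\G[L;M]$. The index is finite, so
$T_n(x)^{-1}T_k(x)\in Q$ for some distinct $n$, $k>m$. By (\ref{eq:idem}),
$T_k(x)\in Q$, and conjugation by permutations gives this for all $k>m$. The same
holds for $S_k(y)$ with $y\in M^\perp$. Now apply Proposition~\ref{pr:generation}.
\hfill$\square$

\end{document}
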